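\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{subsection}

\newcommand{\id}{\operatorname{id}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}

\begin{document}

\begin{abstract}
Brion and Joshua proved that the rational equivariant Chow ring of the
wonderful compactification $X$ of a symmetric space $G/K$ of minimal
rank restricts isomorphically onto the Weyl group invariants in that
of the associated toric variety. We give a short proof by writing down
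the inverse map: push forward to $X$, multiply by a product of roots,
and integrate over the flag variety. No invariant curves are needed,
and only the order of the Weyl group of $K$ has to be inverted.
\end{abstract}

\title[An inversion formula for wonderful varieties of minimal rank]
{An inversion formula for the equivariant Chow ring of wonderful
symmetric varieties of minimal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\setcounter{section}{-1}

\section{Introduction}
\label{sec:introduction}

This article gives a short proof of the structure theorem of Brion and
Joshua \cite[Thm.~2.2.1]{BJ08} for the equivariant Chow ring of a
wonderful symmetric variety of minimal rank.

\smallskip

Wonderful compactifications of symmetric spaces were introduced by
De Concini and Procesi as a tool for enumerative geometry (see
\cite{DP83}), whence the interest of their intersection rings. Let $X$
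be the wonderful compactification of $G/K$, where $G$ is adjoint
semi-simple and $\rk(G) = \rk(K) + \rk(G/K)$. Let $T$ be a maximal
torus stable under the involution, $Y$ the closure of $TK/K$ in $X$,
and $W_K$ the Weyl group of $K$. The theorem asserts that the
restriction map
$$
r : A^*_G(X) \to A^*_T(Y)^{W_K}
$$
becomes an isomorphism after tensoring with $\bbQ$. It thus reduces
intersection theory on $X$ to that on a toric variety.

\smallskip

We show in Theorem \ref{thm:main} that $r$ is inverted, up to the
factor $\vert W_K \vert$, by the map
$$
\tau : a \mapsto \partial(d_L \; i_* a).
$$
Here $i$ is the inclusion of $Y$ in $X$, the polynomial $d_L$ is the
product of the positive roots fixed by the involution, and
$\partial : A^*_T(X) \to A^*_G(X)$ is integration over the flag
variety of $G$. The reason is that the normal weights of $Y$ at a
fixed point $z$ come in pairs $\alpha, -\theta(\alpha)$, where
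$\theta$ is the involution, so that their product is $W_K$-invariant.
This product, times $d_L$, cancels the denominator in the formula for
$\partial$, and the value of $\tau(a)$ at $z$ becomes a sum of
$\vert W_K \vert$ equal terms. That one computation gives both
surjectivity and injectivity. As $\tau$ is defined over the integers,
we also find that $r$ is an isomorphism over
$\bbZ[1/\vert W_K \vert]$.

\smallskip

For compactifications of groups, the theorem goes back to Littelmann
and Procesi \cite{LP90} in cohomology, and to Brion \cite{Br98} for
Chow rings. The proof in \cite{BJ08} computes the source and the
target of $r$ separately. It determines all $T$-fixed points and
$T$-stable curves in $X$ and in $Y$, after comparing the root systems
of $G$, $K$ and $G/K$. It then applies the theorem of
\cite[Sec.~3.4]{Br97}, modelled on \cite{GKM98}, which describes by
congruences the image of restriction to the fixed points. The later
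versions in cobordism \cite{KK13} and in $K$-theory \cite{BC16, Um22}
also go through fixed points and curves. Another route, in complex
cohomology, assembles the ring from the equivariant cohomology of all
the $G$-orbits; see \cite{BDP90, St12}.

\smallskip

Our proof computes neither ring and omits all of these steps. It does
not use the list of $T$-fixed points of $X$, nor even the isomorphism
of $A^*_G(X)_{\bbQ}$ with the Weyl group invariants in
$A^*_T(X)_{\bbQ}$. From localization theory we keep two basic facts:
the integration formula on the flag variety, and the fact that a class
on $Y$ is determined by its values at the fixed points. The results we
quote on $X$ and $Y$ hold for all adjoint symmetric spaces; what we
need about minimal rank is proved in Lemma \ref{lem:min}.

\smallskip

The operator $\partial$ is the classical divided difference operator
of \cite{BGG73, De73} for the longest element of the Weyl group; see
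\cite[Sec.~6]{Br97} and \cite{HS08} for equivariant versions, and
\cite{Tu15} for its computation by localization. Its use to compare
$G$-equivariant and $T$-equivariant classes on one and the same space
is standard (see \cite{HS08}), and Martin's comparison of quotients by
$G$ and by $T$ in \cite{Ma00} is in a similar spirit. The pairing of
roots is the familiar reason why restricted roots have even
multiplicities in minimal rank, and the invariance of the product of
normal weights could also be read off from the splitting of the normal
bundle in \cite[Thm.~3.1.1]{BJ08}. What appears to be new is that
these facts combine to invert $r$.

\smallskip

In Section 1 we fix notation and prove the lemma on minimal rank.
Section 2 recalls the operator $\partial$ and proves the theorem; it
ends with the extension to regular compactifications and an example.

\smallskip

As in \cite{BJ08}, the ground field is algebraically closed, of any
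characteristic other than $2$. Chow rings have integer coefficients
unless we indicate otherwise.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Symmetric spaces and their wonderful compactifications}
\label{subsec:ss}

Let $G$ be a connected semi-simple group of adjoint type, $\theta$ an
involution of $G$, and $K = G^{\theta}$. A subtorus is
$\theta$-\emph{split} if $\theta$ acts on it by inversion, and
$\rk(G/K)$ is the largest dimension of such a subtorus. Any
$\theta$-stable maximal torus $T$ is the almost direct product of
$T_K := (T \cap K)^0$ and of a $\theta$-split torus $A$. We fix $T$
such that $\dim A = \rk(G/K)$, write $\Phi$ and $W$ for the root
system and Weyl group of $(G,T)$, and put
$$
L := C_G(A), \qquad W_{G/K} := N_G(A)/L.
$$
Let $\Phi_L$ and $W_L$ be the root system and Weyl group of $(L,T)$.

We use three classical facts. For the first, see \cite{Ri82, Sp85};
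the other two belong to the construction of the wonderful
compactification in \cite{DP83, DS99}.

\smallskip

\noindent
(S1) The group $[L,L]$ lies in $K^0$, and every element of $W_{G/K}$
has a representative in $K^0$. There is a parabolic subgroup $P$,
opposite to $\theta(P)$, such that $L = P \cap \theta(P)$.

\smallskip

\noindent
(S2) The wonderful compactification $X$ of $G/K$ is a nonsingular
projective $G$-variety. The closure $Y$ of $TK/K = AK/K$ in $X$ is the
toric variety whose maximal cones are the Weyl chambers of $W_{G/K}$.
In particular, $Y$ is nonsingular and projective, and $W_{G/K}$ acts
transitively on the fixed point set $Y^T$.

\smallskip

\noindent
(S3) There is a point $z \in Y^T$ with isotropy group $\theta(P)$, and
a $T$-stable open neighborhood $Y_0$ of $z$ in $Y$, such that the
action map $P_u \times Y_0 \to X$ is an open immersion. Here $P_u$ is
the unipotent radical of $P$.

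\smallskip

Let $\Psi$ be the set of roots of $P_u$. By (S1),
\begin{equation}\label{eqn:psi}
\Phi = \Phi_L \sqcup \Psi \sqcup (-\Psi)
\quad \text{and} \quad \theta(\Psi) = -\Psi.
\end{equation}
Choose positive roots $\Phi_L^+$ for $L$. Then
$\Phi^+ := \Phi_L^+ \sqcup \Psi$ is a set of positive roots for $G$.
In the symmetric algebra $S$ of the character group of $T$, we put
$$
d_L := \prod_{\alpha \in \Phi_L^+} \alpha, \qquad
e := \prod_{\alpha \in \Psi} \alpha, \qquad
d := \prod_{\alpha \in \Phi^+} \alpha = d_L \, e.
$$
By (S3), $e$ is the product of the weights of $T$ in the normal space
to $Y$ in $X$ at $z$.

\subsection{The case of minimal rank}
\label{subsec:min}

For the rest of the article we assume that
$$
\rk(G) = \rk(K) + \rk(G/K).
$$
For any $\theta$-stable maximal torus $T = T_K A$, the inequalities
$\dim T_K \leq \rk(K)$ and $\dim A \leq \rk(G/K)$ are then equalities.
So our $T$ may be any such torus, and $T_K$ is a maximal torus of
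$K^0$. Let $N_K$ be the normalizer of $T_K$ in $K^0$, and $W_K$ the
corresponding Weyl group. (The group $K$ is known to be connected, but
this will play no role.)

\begin{lemma}\label{lem:min}
{\rm (i)} No root $\alpha$ satisfies $\theta(\alpha) = -\alpha$.

\smallskip

\noindent
{\rm (ii)} $W_K = TN_K/T$ is a subgroup of $W$ which commutes with
$\theta$, and $TN_K$ stabilizes $Y$. We have $Y^T = W_K \cdot z$, and
$w \cdot z \notin Y$ for all $w \in W \setminus W_K$.

\smallskip

\noindent
{\rm (iii)} The polynomial $e$ is invariant under $W_K$.
\end{lemma}

\begin{proof}
(i) The equality $\theta(\alpha) = -\alpha$ means that $\alpha$ is
trivial on $T_K$. If it holds, the root subgroups of $\pm \alpha$
generate a $\theta$-stable group $H \cong \SL(2)$ or $\PGL(2)$ which
commutes with $T_K$. On $H$, the involution $\theta$ is conjugation by
an element of $\PGL(2)$ of order at most $2$. This element is
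semi-simple, so $\theta$ fixes a maximal torus $T'$ of $H$ pointwise.
As $T'$ is not central in $H$, it is not contained in $T_K$. Then
$T' T_K$ is a torus of $K$ larger than $T_K$, a contradiction.

(ii) By (i), no root is trivial on $T_K$, so $C_G(T_K) = T$. Hence
$N_K = N_{K^0}(T)$, and $W_K$ embeds in $W$ and commutes with
$\theta$. Also, $TN_K$ stabilizes $TK/K$ and its closure $Y$.

Since $[L,L] \subseteq K^0$, the group $W_K$ contains $W_L$. If
$n \in N_{K^0}(A)$, then $nTn^{-1}$ is a maximal torus of $L$, so
$ln \in N_K$ for some $l \in [L,L]$. Thus $W_K$ maps onto $W_{G/K}$,
and $Y^T = W_K \cdot z$ by (S2). The stabilizer of $z$ in $W$ is $W_L$
by (S3). Therefore $w \cdot z \in Y$ forces $w \in W_K W_L = W_K$.

(iii) By (i) and (\ref{eqn:psi}), the set $\Phi \setminus \Phi_L$ is
partitioned into quadruples $\{\pm \alpha, \pm \theta(\alpha)\}$, each
of which meets $\Psi$ in a pair $\{\alpha, -\theta(\alpha)\}$. The
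product $-\alpha \, \theta(\alpha) \in S$ does not change if $\alpha$
is replaced with another member of its quadruple, and $e$ is the
product of these elements over all quadruples. Since $W_K$ commutes
with $\theta$, it preserves $\Phi_L$ and permutes these factors.
\end{proof}

\section{Equivariant Chow ring}
\label{sec:chow}

\subsection{Integration over the flag variety}
\label{subsec:flag}

We use the equivariant Chow rings of \cite{EG98a}, with their
pull-backs, proper push-forwards, base change and projection formula.
Let $Z$ be a nonsingular $T$-variety. Then $A^*_T(Z)$ is an algebra
over $A^*_T(pt) = S$, and we write $c_x \in S$ for the pull-back of
$c \in A^*_T(Z)$ to a point $x \in Z^T$. If the action extends to a
group $N$ with $T \subseteq N \subseteq N_G(T)$, then $N/T$ acts on
$A^*_T(Z)$, compatibly with pull-backs and push-forwards by
$N$-morphisms. In particular,
\begin{equation}\label{eqn:inv}
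c_x = w(c_{w^{-1} \cdot x})
\quad \text{if $c$ is invariant under $w \in N/T$.}
\end{equation}
If $G$ acts on $Z$, then the image of $A^*_G(Z)$ in $A^*_T(Z)$
consists of $W$-invariants; we denote a class and its image by the
same letter.

We recall three standard facts on restriction to fixed points.

\smallskip

\noindent
(C1) Let $i : Z' \to Z$ be the inclusion of a nonsingular closed
$T$-stable subvariety, $a \in A^*_T(Z')$, and $x \in Z^T$. If
$x \notin Z'$, then $(i_* a)_x = 0$. If $x \in Z'$, then $(i_* a)_x$
is $a_x$ times the product of the normal weights at $x$. This is the
self-intersection formula, see \cite[Sec.~2]{EG98b}.

\smallskip

\noindent
(C2) If $Z$ is projective and $Z^T$ is finite, then the push-forward
of $c$ to the point is $\sum_{x \in Z^T} c_x/\delta_x$, where
$\delta_x$ is the product of the tangent weights at $x$. This is the
integration formula \cite[Cor.~1]{EG98b}.

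\smallskip

\noindent
(C3) If $Z$ is projective and $Z^T$ is finite, then a class that
vanishes at all fixed points is zero; see \cite[Sec.~3.2]{Br97}. This
holds over $\bbZ$: the closures of the Bia\l ynicki-Birula cells
generate the $S$-module $A^*_T(Z)$, and their values at the fixed
points form a triangular matrix with non-zero diagonal entries.

\smallskip

The next lemma is well known, and holds for every nonsingular
projective $G$-variety. We include its proof.

\begin{lemma}\label{lem:flag}
There is an $A^*_G(X)$-linear map $\partial : A^*_T(X) \to A^*_G(X)$,
lowering degrees by $\vert \Phi^+ \vert$, such that
\begin{equation}\label{eqn:partial}
(\partial c)_x = \sum_{w \in W} \frac{w(c_{w^{-1} \cdot x})}{w(d)}
\qquad (c \in A^*_T(X), \; x \in X^T).
\end{equation}
\end{lemma}

\begin{proof}
Let $B \supseteq T$ be the Borel subgroup with roots $-\Phi^+$, and
$o$ the base point of $G/B$. Restriction to $\{o\} \times X$ gives
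ring isomorphisms
$$
A^*_G(G/B \times X) \cong A^*_B(X) \cong A^*_T(X),
$$
since $G/B \times X \cong G \times^B X$ and $B/T$ is an affine space.
Let $\tilde{c}$ be the class on the left that corresponds to $c$, and
define $\partial c$ as its push-forward to $X$. This lowers degrees by
$\dim G/B$, and is $A^*_G(X)$-linear by the projection formula.

By base change, $(\partial c)_x$ is the push-forward to the point of
the restriction of $\tilde{c}$ to $G/B \times \{x\}$. The fixed points
of this $T$-variety are the $(w \cdot o, x)$, $w \in W$, and the
product of the tangent weights there is $w(d)$. By (\ref{eqn:inv}),
$$
\tilde{c}_{(w \cdot o, \, x)} = w(\tilde{c}_{(o, \, w^{-1} \cdot x)})
= w(c_{w^{-1} \cdot x}).
$$
Now apply (C2).
\end{proof}

\subsection{The inverse of the restriction map}
\label{subsec:main}

Let $i : Y \to X$ be the inclusion, and consider the maps
\begin{align*}
r &: A^*_G(X) \to A^*_T(Y)^{W_K}, & r(b) &:= i^* b, \\
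\tau &: A^*_T(Y)^{W_K} \to A^*_G(X), &
\tau(a) &:= \partial(d_L \; i_* a).
\end{align*}
The first is the ring homomorphism of \cite[Thm.~2.2.1]{BJ08}. The
second preserves degrees, because $Y$ has codimension
$\vert \Psi \vert$ and $d_L$ has degree $\vert \Phi_L^+ \vert$.

\begin{theorem}\label{thm:main}
We have
$$
r \circ \tau = \vert W_K \vert \, \id
\quad \text{and} \quad
\tau \circ r = \vert W_K \vert \, \id.
$$
Hence $r$ is an isomorphism of graded rings over
$\bbZ[1/\vert W_K \vert]$, and in particular over $\bbQ$.
\end{theorem}

\begin{proof}
Let $a \in A^*_T(Y)^{W_K}$ and put $c := i_* a$, a $W_K$-invariant
class. By (C1) and Lemma \ref{lem:min} (ii), we have $c_z = e \, a_z$,
and $c_{w^{-1} \cdot z} = 0$ for $w \notin W_K$. For $w \in W_K$, we
have $w(c_{w^{-1} \cdot z}) = c_z$ by (\ref{eqn:inv}), and $w(e) = e$
by Lemma \ref{lem:min} (iii). Since $d = d_L \, e$, formula
(\ref{eqn:partial}) applied to $d_L \, c$ reads
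\begin{equation}\label{eqn:key}
\tau(a)_z
= \sum_{w \in W} \frac{w(c_{w^{-1} \cdot z})}{w(e)}
= \sum_{w \in W_K} \frac{e \, a_z}{e}
= \vert W_K \vert \, a_z.
\end{equation}

Thus the $W_K$-invariant classes $r(\tau(a))$ and
$\vert W_K \vert \, a$ agree at $z$, and therefore on
$W_K \cdot z = Y^T$. They are equal by (C3).

Next, $\tau(1)$ lies in $A^0_G(X) = \bbZ$, so
$\tau(1) = \vert W_K \vert$ by (\ref{eqn:key}). For any
$b \in A^*_G(X)$, the projection formula $i_* i^* b = b \; i_* 1$ and
the linearity of $\partial$ now give
$\tau(r(b)) = b \, \tau(1) = \vert W_K \vert \, b$.
\end{proof}

\subsection{Further developments}
\label{subsec:fd}

Brion and Joshua point out that their theorem extends to regular
compactifications of $G/K$. So does the inversion formula.

\begin{proposition}\label{prop:reg}
Let $X'$ be a nonsingular projective equivariant compactification of
$G/K$ such that the identity of $G/K$ extends to a morphism
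$\pi : X' \to X$. Let $Y'$ be the closure of $TK/K$ in $X'$. Then
Theorem \ref{thm:main} holds for $X'$ and $Y'$.
\end{proposition}

\begin{proof}
By (S3) and the equivariance of $\pi$, the action map
$P_u \times \pi^{-1}(Y_0) \to X'$ is an open immersion. So
$\pi^{-1}(Y_0)$ is nonsingular and irreducible, and it contains $TK/K$
as an open subset. The $N_K$-translates of $Y_0$ contain all fixed
points of $Y$, and hence cover $Y$. It follows that
$Y' = \pi^{-1}(Y)$, a nonsingular projective toric variety.

Every $T$-fixed point of $Y'$ is a $W_K$-translate of a fixed point
$z'$ with $\pi(z') = z$. At such a point the product of the normal
weights is $e$, and $w \cdot z' \notin Y'$ for $w \notin W_K$, as one
sees by applying $\pi$. So (\ref{eqn:key}) holds at each $z'$, and the
last two paragraphs of the proof of Theorem \ref{thm:main} apply.
\end{proof}

Finally, we illustrate the formula in the smallest case, which also
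shows that some denominator is unavoidable.

\begin{example}
Let $G = \PGL(2) \times \PGL(2)$, with $\theta$ exchanging the
factors. Then $X$ is the projective space of $2 \times 2$ matrices,
$Y$ is the line of diagonal matrices, $L = T$, and
$\vert W_K \vert = 2$. We first work over $\bbQ$. Write
$\Psi = \{2u, -2v\}$, where $W_K$ exchanges $u$ and $v$, and let $h$
be the equivariant Chern class of $\cO(1)$. Then
$$
d = e = -4uv, \qquad i_* 1 = h^2 - (u+v)^2, \qquad
i^*(h^2) = (u-v)^2.
$$
The map $\partial$ is linear over $\bbQ[u^2, v^2, h]$, with
$\partial(1) = 0$ and $\partial(uv) = -1$. Hence $\tau(1) = 2$, and
$\tau(uv) = u^2 + v^2 - h^2$, which does restrict to $2uv$ on $Y$.

Now take integer coefficients and ground field $\bbC$. The first
projection $G \to \PGL(2)$ yields a map
$A^*_{\PGL(2)}(pt) \to A^*_G(X)$. It is injective, since its composite
with the restriction to $A^*_G(G/K) = A^*_K(pt)$ is an isomorphism. As
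$\PGL(2) \cong \SO(3)$, its source is $\bbZ[c_2, c_3]/(2c_3)$ by
\cite{Pa98}. But $A^*_T(Y)$ is torsion-free by (C3), so $r$ is not
injective over $\bbZ$.
\end{example}

\begin{thebibliography}{GKM98}

\bibitem[BC16]{BC16}
S.~Banerjee and M.~B.~Can,
\emph{Equivariant $K$-theory of smooth projective spherical
varieties}, arXiv:1603.04926.

\bibitem[BGG73]{BGG73}
I.~N.~Bernstein, I.~M.~Gelfand and S.~I.~Gelfand,
\emph{Schubert cells and cohomology of the spaces $G/P$},
Russian Math. Surveys \textbf{28} (1973), no.~3, 1--26.

\bibitem[BDP90]{BDP90}
E.~Bifet, C.~De Concini and C.~Procesi,
\emph{Cohomology of regular embeddings},
Adv. Math. \textbf{82} (1990), 1--34.

\bibitem[Br97]{Br97}
M.~Brion,
\emph{Equivariant Chow groups for torus actions},
Transform. Groups \textbf{2} (1997), 225--267.

\bibitem[Br98]{Br98}
M.~Brion,
\emph{The behaviour at infinity of the Bruhat decomposition},
Comment. Math. Helv. \textbf{73} (1998), 137--174.

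\bibitem[BJ08]{BJ08}
M.~Brion and R.~Joshua,
\emph{Equivariant Chow ring and Chern classes of wonderful symmetric
varieties of minimal rank},
Transform. Groups \textbf{13} (2008), 471--493; arXiv:0705.1035.

\bibitem[DP83]{DP83}
C.~De Concini and C.~Procesi,
\emph{Complete symmetric varieties}, in: Invariant theory
(Montecatini, 1982), Lecture Notes in Math. \textbf{996}, Springer,
1983, 1--44.

\bibitem[DS99]{DS99}
C.~De Concini and T.~A.~Springer,
\emph{Compactification of symmetric varieties},
Transform. Groups \textbf{4} (1999), 273--300.

\bibitem[De73]{De73}
M.~Demazure,
\emph{Invariants sym\'etriques entiers des groupes de Weyl et
torsion}, Invent. Math. \textbf{21} (1973), 287--301.

\bibitem[EG98a]{EG98a}
D.~Edidin and W.~Graham,
\emph{Equivariant intersection theory},
Invent. Math. \textbf{131} (1998), 595--634.

\bibitem[EG98b]{EG98b}
D.~Edidin and W.~Graham,
\emph{Localization in equivariant intersection theory and the Bott
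residue formula}, Amer. J. Math. \textbf{120} (1998), 619--636;
arXiv:alg-geom/9508001.

\bibitem[GKM98]{GKM98}
M.~Goresky, R.~Kottwitz and R.~MacPherson,
\emph{Equivariant cohomology, Koszul duality, and the localization
theorem}, Invent. Math. \textbf{131} (1998), 25--83.

\bibitem[HS08]{HS08}
T.~Holm and R.~Sjamaar,
\emph{Torsion and abelianization in equivariant cohomology},
Transform. Groups \textbf{13} (2008), 585--615.

\bibitem[KK13]{KK13}
V.~Kiritchenko and A.~Krishna,
\emph{Equivariant cobordism of flag varieties and of symmetric
varieties}, Transform. Groups \textbf{18} (2013), 391--413.

\bibitem[LP90]{LP90}
P.~Littelmann and C.~Procesi,
\emph{Equivariant cohomology of wonderful compactifications}, in:
Operator algebras, unitary representations, enveloping algebras, and
invariant theory, Progr. Math. \textbf{92}, Birkh\"auser, 1990,
219--262.

\bibitem[Ma00]{Ma00}
S.~Martin,
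\emph{Symplectic quotients by a nonabelian group and by its maximal
torus}, arXiv:math/0001002.

\bibitem[Pa98]{Pa98}
R.~Pandharipande,
\emph{Equivariant Chow rings of $O(k)$, $SO(2k+1)$, and $SO(4)$},
J. Reine Angew. Math. \textbf{496} (1998), 131--148.

\bibitem[Ri82]{Ri82}
R.~W.~Richardson,
\emph{Orbits, invariants, and representations associated to
involutions of reductive groups},
Invent. Math. \textbf{66} (1982), 287--312.

\bibitem[Sp85]{Sp85}
T.~A.~Springer,
\emph{Some results on algebraic groups with involutions}, in:
Algebraic groups and related topics, Adv. Stud. Pure Math. \textbf{6},
North-Holland, 1985, 525--543.

\bibitem[St12]{St12}
E.~Strickland,
\emph{The Reisner--Stanley system and equivariant cohomology for a
class of wonderful varieties}, J. Algebra (2012).

\bibitem[Tu15]{Tu15}
L.~W.~Tu,
\emph{Computing the Gysin map using fixed points}, arXiv:1507.00283.

\bibitem[Um22]{Um22}
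V.~Uma,
\emph{Equivariant Grothendieck ring of a complete symmetric variety of
minimal rank}, arXiv:2208.06635.

\end{thebibliography}

\end{document}
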